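\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\def\claim#1.{\medskip\noindent{\bf #1.}}
\def\QED{\hfill$\blacksquare$\medskip}

\title{An asymptotic Pohožaev constraint for normalized solutions:\\
least energy solutions on domains that are not star-shaped}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
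\maketitle

\begin{abstract}
We consider $-\Delta u+\mu u=g(u)$, $u\in H^1_0(\Omega)$, with prescribed mass $\int_\Omega u^2=m$ and unknown frequency $\mu$. Here $\Omega\subset\R^N$ is a bounded Lipschitz domain and $g$ behaves at infinity like $|u|^{p-2}u$, with $2+\frac4N<p<2^*$. For pure powers on star-shaped domains, De Coster, Dovetta, Galant and Serra proved that least energy solutions and least energy nodal solutions exist, and that for small masses they are action ground states. They asked what happens on other domains. We prove the second statement for every $\Omega$ and every $p$. We prove the first one for every $\Omega$ and every admissible mass when $p\ne2+\frac4{N-1}$. At this exceptional exponent we obtain it for small masses, and for all admissible masses under a geometric condition weaker than star-shapedness. For the second statement, we work with a Lagrangian on the product space of frequencies and functions. The main new fact is that high-frequency solutions of low energy would satisfy, asymptotically, a Pohožaev inequality in dimension $N$ or $N-1$, whatever their sign and Morse index.
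\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the mass-supercritical Dirichlet problem
\begin{equation}\label{e-eq}
-\Delta u+\mu u=g(u)\quad\text{in }\Omega,\qquad u\in H^1_0(\Omega),
\end{equation}
under the constraint $|u|_2^2=m>0$. Here $N\ge2$, $\Omega\subset\R^N$ is a bounded connected open set with Lipschitz boundary, and $\mu\in\R$ is unknown. The model case is $g(t)=|t|^{p-2}t$ with
\begin{equation}\label{e-p}
2+\frac4N<p<2^*,
\end{equation}
where $2^*=\frac{2N}{N-2}$, or $2^*=\infty$ if $N=2$. With $G(t):=\int_0^tg$, the energy
\[
K(u):=\frac12|\nabla u|_2^2-\int_\Omega G(u)
\]
is unbounded below on every $L^2$-sphere. One therefore looks for \emph{least energy solutions}, which minimize $K$ among all solutions of mass $m$. The competitors may change sign and have any Morse index. The difficulty is to rule out competitors with very large frequency and low energy.

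\subsection{Some literature}

In the mass-subcritical regime, energy minimizers are closely tied to the least action $a(\mu)$ at fixed frequency \cite{DST,JL}. Building on the Lagrangian formulation of \cite{HT}, Gallo and Schino \cite{GS} put this relation in the form that we shall use for Theorem \ref{t-leg}. They treat $(\mu,u)$ as a single unknown and minimize
\[
I^m(\mu,u):=J_\mu(u)-\frac\mu2m,\qquad J_\mu(u):=K(u)+\frac\mu2|u|_2^2,
\]
over the Pohožaev set of the product space, for fractional equations on $\R^N$. The mass constraint is recovered by varying $\mu$, and the minimum equals $\inf_\mu\big(a(\mu)-\frac\mu2m\big)$. They also observe that the Pohožaev identity can be relaxed to an inequality. Local extrema of the same function of $\mu$ are studied in \cite{CGT}.

On bounded domains, positive normalized solutions in a ball were classified in \cite{NTV}, and solutions with bounded Morse index in general domains were studied in \cite{PV}. See \cite{PVY,CLY} for the Sobolev-critical case and \cite{So,GW,SZ} for recent existence and multiplicity results.

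The work closest to ours is by De Coster, Dovetta, Galant and Serra \cite{DDGS}. For pure powers in the range \eqref{e-p}, they show that the masses of action ground states fill an interval $(0,m^{(1)}]$, and those of nodal action ground states an interval $(0,m^{(2)}]$ \cite[Theorem 1.1]{DDGS}. When $\Omega$ is smooth and \emph{star-shaped}, they also prove the following \cite[Theorem 1.7]{DDGS}.
\begin{itemize}
\item[(A)] A least energy solution exists for $m\le m^{(1)}$, and a least energy nodal solution exists for $m\le m^{(2)}$.
\item[(B)] For small $m$, such solutions are action ground states, respectively nodal action ground states, and their frequencies are uniformly bounded above.
\end{itemize}
They leave it as an open problem whether (A) and (B) hold without star-shapedness, and point out that even the existence of a least energy solution is then unknown.

On a general domain the boundary term in the Pohožaev identity has no sign. The usual substitute is a blow-up analysis for solutions of bounded Morse index \cite{PV,CJS}. This gives no information on arbitrary competitors.

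\subsection{Existence results}

We assume that
\begin{itemize}
\item[(g0)] $g\colon\R\to\R$ is continuous and $\limsup_{t\to0}|g(t)/t|<\infty$,
\item[(g1)] $\displaystyle\lim_{|t|\to\infty}\frac{g(t)}{|t|^{p-2}t}=1$ for some $p$ as in \eqref{e-p}.
\end{itemize}
We set
\[
\alpha:=N-\frac4{p-2}\in(0,2),\qquad p_\circ:=2+\frac4{N-1},
\]
so that $p=p_\circ$ exactly when $\alpha=1$. At this exponent only, we shall sometimes use the following condition, in which $\nu$ is the outer normal.
\begin{itemize}
\item[(E)] There is a smooth vector field $Y$ with $Y\cdot\nu\ge0$ a.e.\ on $\partial\Omega$ and $DY(x)\xi\cdot\xi>0$ for all $x\in\overline\Omega$ and $\xi\neq0$.
\end{itemize}
Let $\mc Z_1^m$ be the set of solutions $(\mu,u)$ of \eqref{e-eq} with $|u|_2^2=m$. Let $\mc Z_2^m$ be the subset on which $u$ changes sign, and put
\[
\kappa_j^m:=\inf\{K(u)\mid(\mu,u)\in\mc Z_j^m\},\qquad j=1,2.
\]

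\begin{Theorem}[Existence of least energy solutions]\label{t-exist}
Assume (g0)--(g1). There is $m_*\in(0,\infty]$, with $m_*=\infty$ if $p\ne p_\circ$ or if (E) holds, such that the following is true. For every $m\in(0,m_*)$, $L\in\R$ and $j\in\{1,2\}$, the set
\[
\{(\mu,u)\in\mc Z_j^m\mid K(u)\le L\}
\]
is compact in $\R\times H^1_0(\Omega)$. In particular, $\kappa_j^m$ is attained whenever $\mc Z^m_j\neq\emptyset$.
\end{Theorem}

For pure powers, consider the Nehari and nodal Nehari sets and their levels,
\begin{gather*}
\mc N^1_\mu:=\{u\in H^1_0(\Omega)\setminus\{0\}\mid J_\mu'(u)u=0\},\qquad
\mc N^2_\mu:=\{u\in H^1_0(\Omega)\mid u^+,u^-\in\mc N^1_\mu\},\\
a_j(\mu):=\inf_{\mc N^j_\mu}J_\mu .
\end{gather*}
The minimizers are the action ground states ($j=1$) and the nodal action ground states ($j=2$). Let $\lambda_1<\lambda_2$ be the first two Dirichlet eigenvalues of $\Omega$.

\begin{Theorem}[Legendre formula for small masses]\label{t-leg}
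Let $g(t)=|t|^{p-2}t$, with any $p$ as in \eqref{e-p}. There is $\overline m>0$ such that, for $0<m<\overline m$ and $j\in\{1,2\}$,
\begin{equation}\label{e-leg}
\kappa_j^m=\min_{-\lambda_j<\mu<0}\Big(a_j(\mu)-\frac\mu2m\Big).
\end{equation}
A pair $(\mu,u)$ lies in $\mc Z^m_j$ and attains $\kappa_j^m$ if and only if $\mu$ attains the minimum in \eqref{e-leg} and $u$ minimizes $J_\mu$ on $\mc N^j_\mu$.
\end{Theorem}

Since $\mc Z^m_j\ne\emptyset$ for $m\le m^{(j)}$, these theorems answer the question of \cite{DDGS} as follows.

\begin{Corollary}\label{c-answer}
Let $g(t)=|t|^{p-2}t$ and let $\Omega$ be any bounded Lipschitz domain. Then (B) holds for every $p$ in \eqref{e-p}. Statement (A) holds in full if $p\ne p_\circ$ or if $\Omega$ satisfies (E). In the remaining case it holds for the masses below $m_*$.
\end{Corollary}

\begin{Remark}\rm
We make three comments.
\begin{itemize}
\item In Theorem \ref{t-exist}, $g$ need not be odd or differentiable, and $m$ is not restricted to the masses of action ground states.
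\item Star-shaped domains satisfy (E). So does every dumbbell $\{|x_1|<1,\ |x'|<f(x_1)\}$ with $f$ positive and Lipschitz on $[-1,1]$: take $Y=(\eta x_1,x')$ with $\eta>0$ small.
\item One case is not settled here. We do not know whether (A) holds when $p=p_\circ$, (E) fails and $m\ge m_*$. For $N=3$ this concerns the cubic equation. Proposition \ref{p-sharp} (i) shows that our key estimate can be false in this case.
\end{itemize}
\end{Remark}

\subsection{Qualitative results and examples}

Both theorems rest on the following estimate, in which $m_*$ is the same as above.

\begin{Theorem}[High frequency forces high energy]\label{t-high}
Assume (g0)--(g1). For every $M\in(0,m_*)$ there are $R,c>0$ such that every solution of \eqref{e-eq} with $|u|_2^2\le M$ and $\mu\ge R$ satisfies
\begin{equation}\label{e-high}
K(u)\ge c\big(|\nabla u|_2^2+\mu|u|_2^2\big).
\end{equation}
\end{Theorem}

The exponent $p_\circ$ and the regularity of $\Omega$ both matter.

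\begin{Proposition}[Sharpness]\label{p-sharp}
Let $g(t)=|t|^{p-2}t$, with $p$ as in \eqref{e-p}.
\begin{enumerate}[(i)]
\item If $p=p_\circ$, there is a smooth bounded domain carrying solutions $(\mu_n,u_n)$ with $\mu_n\to\infty$, with masses bounded and bounded away from zero, and with $\limsup_nK(u_n)/\mu_n\le0$.
\item If $p<6$, which is automatic for $N\ge3$, there is a bounded open set with infinitely many components on which $\kappa_1^m=-\infty$ for every rational $m>0$.
\end{enumerate}
\end{Proposition}

Let us describe the method. On the Nehari set the infimum of $I^m$ is $-\infty$ because of large frequencies, and the Pohožaev set does not contain the solutions. We introduce the Pohožaev functional \emph{in dimension $D$},
\begin{equation}\label{e-PD}
P_D(\mu,u):=D\,J_\mu(u)-|\nabla u|_2^2 .
\end{equation}
For $D=N\ge3$, it is a positive multiple of the local version of the functional in \cite{GS}. We show that high-frequency solutions of low energy must satisfy the relaxed constraint $P_D\le0$ asymptotically, for some $D>\frac4{p-2}$. This is incompatible with low energy. Large frequencies can then be discarded, and Theorem \ref{t-leg} follows by a product-space minimization, as in \cite{GS}. The passage from a frequency bound to (B) is close to the star-shaped argument of \cite{DDGS}; what is new is the bound.

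Heuristically, a bump of frequency $\eps^{-2}$ has width $\eps$ and mass of order $\eps^\alpha$. A bounded mass thus allows about $\eps^{-\alpha}$ bumps. They can fill curves if $\alpha\ge1$, but never surfaces, so at least $N-1$ directions remain available for dilations.

We make this precise through the stress tensor of the solution. The principle that a divergence-free tensor has low rank where it concentrates is well known for a fixed measure \cite{AS,DR,ADHR}. For sequences it is related to Bouchitté's vanishing mass conjecture \cite{BIR}. The use of martingales and heat extensions in such dimension estimates comes from \cite{ASW,St}. We prove the version that we need from scratch.

\paragraph{Outline of the paper.}
Section \ref{s-prel} contains preliminaries, and Section \ref{s-free} treats fixed frequencies. Section \ref{s-tensor} is about concentrating tensors and does not use the equation. We prove Theorem \ref{t-high} in Section \ref{s-high}, Theorems \ref{t-exist} and \ref{t-leg} in Section \ref{s-least}, and Proposition \ref{p-sharp} in Section \ref{s-further}.

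\paragraph{Notations.}
We write $|\cdot|_q$ for Lebesgue norms and $u^\pm=\max\{\pm u,0\}$. Functions on $\Omega$ are extended by zero, and integrals without a domain are over $\R^N$. For matrices, $A:B=\tr(A^{\mathsf T}B)$ and $|A|^2=A:A$. Inequalities between symmetric matrices are inequalities between quadratic forms. All cubes have edges parallel to the axes.

\section{Preliminaries}\label{s-prel}

By (g0)--(g1), for every $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{e-growth}
\big|g(t)t-|t|^p\big|+\big|pG(t)-|t|^p\big|\le\delta|t|^p+C_\delta t^2\qquad\text{for all }t\in\R.
\end{equation}
Since $p<2^*$, every solution of \eqref{e-eq} is bounded, by Moser iteration. It also satisfies the Nehari identity
\begin{equation}\label{e-nehari}
|\nabla u|_2^2+\mu|u|_2^2=\int g(u)u .
\end{equation}

\begin{Lemma}\label{l-comp}
Let $(\mu_n,u_n)$ be solutions of \eqref{e-eq}, bounded in $\R\times H^1_0(\Omega)$. Then a subsequence converges strongly to a solution $(\mu,u)$. If $u\ne0$ and every $u_n$ changes sign, then $u$ changes sign.
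\end{Lemma}

\claim Proof.
The first claim follows from $u_n=(-\Delta)^{-1}(g(u_n)-\mu_nu_n)$ and the compactness of $H^1_0(\Omega)\subset L^p(\Omega)$.

Suppose that $u\ne0$ has constant sign, say $u\ge0$. As $g(u)/u$ is bounded, the strong maximum principle gives $u>0$ in $\Omega$. Hence $|\{u_n<0\}|\to0$ and $|u_n^-|_p\to0$. Testing the equation with $u_n^-$ and using the Hölder and Sobolev inequalities, we get
\[
|\nabla u_n^-|_2^2\le C\Big(|\{u_n<0\}|^{1-2/p}+|u_n^-|_p^{p-2}\Big)|\nabla u_n^-|_2^2 .
\]
So $u_n^-=0$ for large $n$, a contradiction.
\QED

To a solution $(\mu,u)$ we attach its action density and its stress tensor,
\begin{equation}\label{e-stress}
\ell[u]:=\frac12|\nabla u|^2+\frac\mu2u^2-G(u),\qquad T[u]:=\ell[u]\,\Id-\nabla u\otimes\nabla u .
\end{equation}
They satisfy
\begin{equation}\label{e-trace}
T[u]\le\ell[u]\,\Id,\qquad P_D(\mu,u)=\int\tr T[u]-(N-D)\int\ell[u].
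\end{equation}
The next lemma is a weak form of the Rellich--Pohožaev identity.

\begin{Lemma}\label{l-rellich}
Let $(\mu,u)$ solve \eqref{e-eq} and let $T=T[u]$.
\begin{enumerate}[(i)]
\item If $Y$ is smooth and $Y\cdot\nu\ge0$ a.e.\ on $\partial\Omega$, then $\int T:DY\le0$.
\item There is $C_\Omega$, depending only on $\Omega$, such that $\big|\int T:DX\big|\le C_\Omega|X|_\infty\int|T|$ for every smooth bounded vector field $X$.
\end{enumerate}
\end{Lemma}

\claim Proof.
(i) We may assume that $Y$ has compact support. Let $\Phi_s$ be its flow. For $0\le\varphi\in C_c^\infty(\R^N)$, the function $\varphi_s:=(\varphi\circ\Phi_{-s})\det D\Phi_{-s}\ge0$ solves $\partial_s\varphi_s=-\dv(\varphi_sY)$. Thus
\[
\frac{d}{ds}\int\varphi\,(1_\Omega\circ\Phi_s)=\frac d{ds}\int_\Omega\varphi_s=-\int_{\partial\Omega}\varphi_s\,Y\cdot\nu\le0 .
\]
Hence, for $s\ge0$, the function $u_s:=u\circ\Phi_s\in H^1(\R^N)$ vanishes a.e.\ outside $\Omega$. As $\Omega$ is Lipschitz, $u_s\in H^1_0(\Omega)$.

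Put $f:=g(u)-\mu u\in L^\infty$. The function $u$ minimizes $v\mapsto\frac12|\nabla v|_2^2-\int fv$ on $H^1_0(\Omega)$. Differentiating along $u_s$ at $s=0^+$ gives
\[
0\le\int\Big(DY\,\nabla u\cdot\nabla u-\frac12|\nabla u|^2\dv Y\Big)-\int f\,Y\cdot\nabla u .
\]
Since $f\nabla u=\nabla\big(G(u)-\frac\mu2u^2\big)$, the right-hand side equals $-\int T:DY$.

(ii) A bounded Lipschitz domain has a smooth field $X_0$ with $X_0\cdot\nu\ge1$ a.e.\ on $\partial\Omega$ \cite[Lemma 1.5.1.9]{Gr}. If $|X|_\infty\le1$, we apply (i) to $X_0\pm X$ and obtain $|\int T:DX|\le-\int T:DX_0\le C_\Omega\int|T|$.
\QED

\section{The free-mass problem}\label{s-free}

In this section $g(t)=|t|^{p-2}t$, so that $J_\mu(u)=(\frac12-\frac1p)|u|_p^p>0$ on $\mc N^j_\mu$. We use the following known facts, which hold on every bounded domain.

\begin{Proposition}[{\cite[Section 2]{DDGS}}]\label{p-known}
Let $j\in\{1,2\}$. For every $\mu>-\lambda_j$, the level $a_j(\mu)$ is attained and every minimizer solves \eqref{e-eq}. There are $C_1,C_2>0$, independent of $\mu$, such that
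\begin{equation}\label{e-abounds}
C_2\min\Big\{1,\frac{\mu+\lambda_j}{\lambda_j}\Big\}^{\frac p{p-2}}\le a_j(\mu)\le C_1(\mu+\lambda_j)^{\frac p{p-2}}.
\end{equation}
\end{Proposition}

For $j=1$, the upper bound is obtained by testing with a first eigenfunction.

\begin{Lemma}\label{l-env}
Let $u\in\mc N^j_\mu$. For $\tau$ near $\mu$, multiplying $u$ (if $j=1$) or each of $u^+,u^-$ (if $j=2$) by a positive constant gives $u_\tau\in\mc N^j_\tau$, with $u_\mu=u$. The function $\tau\mapsto J_\tau(u_\tau)$ is smooth, and its derivative at $\mu$ is $\frac12|u|_2^2$.
\end{Lemma}

\claim Proof.
For $j=1$ the multiple of $u$ lying in $\mc N_\tau^1$ satisfies
\[
J_\tau(u_\tau)=\Big(\frac12-\frac1p\Big)\Big(\frac{|\nabla u|_2^2+\tau|u|_2^2}{|u|_p^2}\Big)^{\frac p{p-2}},
\]
and we differentiate. For $j=2$, we apply this to $u^+$ and $u^-$ and add.
\QED

For the examples we need symmetric solutions. For $1\le k\le N-1$ let
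\[
\Omega_k:=\big\{(y,z)\in\R^{k+1}\times\R^{N-k-1}\mid(|y|-2)^2+|z|^2<1\big\},\qquad \beta_k:=1+\frac{k-\alpha}2>0 .
\]

\begin{Lemma}\label{l-sym}
There are solutions $(\mu_n,u_n)$ of \eqref{e-eq} in $\Omega_k$ such that $\mu_n\to\infty$ and
\[
J_{\mu_n}(u_n)\asymp\mu_n^{\beta_k},\qquad|u_n|_2^2\asymp\mu_n^{\beta_k-1},\qquad K(u_n)\le\Big(1-\beta_k+\frac1n\Big)J_{\mu_n}(u_n).
\]
\end{Lemma}

\claim Proof.
For $\mu\ge1$, let $\Sigma(\mu)$ be the infimum of $(|\nabla u|_2^2+\mu|u|_2^2)/|u|_p^2$ over the nonzero $u\in H^1_0(\Omega_k)$ that depend only on $(|y|,z)$. It is attained and is concave in $\mu$. By symmetric criticality, a multiple of a minimizer solves \eqref{e-eq}. Its action is $a(\mu):=(\frac12-\frac1p)\Sigma(\mu)^{p/(p-2)}$, the least one among symmetric elements of $\mc N_\mu^1$.

In the variables $(|y|,z)$, the integrals are over a ball of $\R^{N-k}$, with a weight lying between two positive constants. The Sobolev inequality in $\R^{N-k}$, rescaled to length $\mu^{-1/2}$, and a test function of that width give $\Sigma(\mu)\asymp\mu^{1-(N-k)(\frac12-\frac1p)}$. Thus $a(\mu)\asymp\mu^{\beta_k}$.

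Since $\log a$ is locally Lipschitz, there are points of differentiability $\mu_n\ge n$ with $\mu_na'(\mu_n)\ge(\beta_k-\frac1n)a(\mu_n)$. Otherwise, integration would give $a(\mu)=O(\mu^{\beta_k-1/n})$. Let $u_n$ be a corresponding solution. By Lemma \ref{l-env}, $a'(\mu_n)=\frac12|u_n|_2^2$. Therefore $K(u_n)=a(\mu_n)-\mu_na'(\mu_n)$, which gives the bound on $K$. Finally,
\[
2\Big(\beta_k-\frac1n\Big)a(\mu_n)\le\mu_n|u_n|_2^2\le|u_n|_p^p=\frac{2p}{p-2}\,a(\mu_n),
\]
which gives the size of the mass for large $n$.
\QED

\section{Some general properties of concentrating tensors}\label{s-tensor}

Let $\eps_n\to0^+$ and $m_n\in(0,M]$. We consider symmetric matrix fields $T_n$ and functions $\ell_n,\rho_n$, all integrable and vanishing outside $\Omega$, such that for some $C_0$:
\begin{itemize}
\item[(T1)] $T_n\le\ell_n\Id$ and $|T_n|+|\ell_n|\le\rho_n$ a.e., and $\int\rho_n\le C_0$;
\item[(T2)] $\big|\int T_n:DX\big|\le C_0|X|_\infty$ for every smooth bounded field $X$;
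\item[(T3)] for every $\delta>0$ there are $C_\delta$ and sets $E_n$, each a union of at most $C_\delta m_n\eps_n^{-\alpha}$ cubes of side $\eps_n$, with $\limsup_n\int_{\R^N\setminus E_n}\rho_n\le\delta$.
\end{itemize}

\subsection{Concentration on sets of small length}

\begin{Lemma}\label{l-short}
Assume (T1)--(T3). If $m_n\eps_n^{1-\alpha}\to0$, then $\int\tr T_n\to0$.
\end{Lemma}

\claim Proof.
Fix $\delta>0$. The projection of $E_n$ onto the $i$-th axis is a finite union of intervals, of total length at most $r_n:=C_\delta m_n\eps_n^{1-\alpha}$. Choose a smooth $\xi_i\colon\R\to\R$ with $0\le\xi_i'\le1$, $\xi_i'=1$ on this projection, and $|\xi_i|\le2r_n$. The field $X=(\xi_1(x_1),\dots,\xi_N(x_N))$ satisfies $DX=\Id$ on $E_n$ and $|\Id-DX|\le\sqrt N$ everywhere. Hence
\[
\Big|\int\tr T_n\Big|\le2\sqrt NC_0r_n+\sqrt N\int_{\R^N\setminus E_n}\rho_n .
\]
We let $n\to\infty$ and then $\delta\to0$.
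\QED

\subsection{Concentration below dimension two}

A matrix $T\le\ell\,\Id$ of rank at most one satisfies $T:Q\le\ell$ whenever $0\le Q\le\Id$. We show that this inequality holds asymptotically for our tensors, because $\alpha<2$.

\begin{Proposition}\label{p-rank}
Assume (T1)--(T3). Let $Q$ be a continuous symmetric matrix field on $\overline\Omega$ with $0\le Q\le\Id$. Then
\[
\limsup_n\int(T_n:Q-\ell_n)\le0 .
\]
\end{Proposition}

\claim Proof.
If $\theta$ is a smooth cutoff with $0\le\theta\le1$, then $(\theta T_n,\theta\ell_n,\rho_n)$ satisfies (T1)--(T3) with a larger $C_0$. Using a partition of unity on whose pieces $Q$ oscillates arbitrarily little, we may therefore assume that $Q$ is constant.

Fix $\delta\in(0,1)$ and set $\varkappa:=\frac{2-\alpha}4$. We drop the index $n$. Constants denoted by $C$ may depend on $\delta$, but not on $n$.

\smallskip
\textbf{Step 1.} \emph{Heat extensions.}

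By (T2), $\mathbf b:=\dv T$ is a vector measure supported in $\overline\Omega$, with total variation at most $C_0$. Let $\omega:=\rho\,dx+|\mathbf b|$. Its total mass is at most $2C_0$, and we may assume that $\omega\ne0$. With $\mc G_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$, define for $t>0$
\[
W:=\mc G_t*\omega,\quad\psi:=\log W,\quad\Theta:=\frac{\mc G_t*T}W,\quad\sigma:=\frac{\mc G_t*\ell}W,\quad\gamma:=\Theta:Q-\sigma .
\]
Then $\Theta\le\sigma\Id$, $|\Theta|\le1$, $|\gamma|\le\sqrt N\,(\mc G_t*\rho)/W\le\sqrt N$, and
\[
\int W\gamma=\int(T:Q-\ell)\qquad\text{for every }t>0.
\]
The measure $\omega$ has compact support. So, locally uniformly in $t>0$, $W$ has Gaussian decay, while $\psi$, $\Theta$, $\gamma$ and their derivatives grow at most polynomially. This justifies the differentiations and integrations by parts below.

The function $\psi+|x|^2/4t$ is, up to a constant, the logarithm of a Laplace transform, so it is convex in $x$. This gives the classical bounds
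\begin{equation}\label{e-harnack}
D^2\psi\ge-\frac1{2t}\Id,\qquad\int W|\nabla\psi|^2=-\int W\Delta\psi\le\frac{NC_0}t .
\end{equation}
Moreover, $\dv(W\Theta)=\mc G_t*\mathbf b$ and $|\mc G_t*\mathbf b|\le W$. Dividing by $W$, we find
\begin{equation}\label{e-kernel}
|\Theta\nabla\psi|\le1+\sqrt N\,|\nabla\Theta| .
\end{equation}

\smallskip
\textbf{Step 2.} \emph{An identity along the flow.}

Let $F$ be $\gamma$ or an entry of $\Theta$. Then
\[
\partial_tF=\Delta F+2\nabla\psi\cdot\nabla F,\qquad\partial_t\psi=\Delta\psi+|\nabla\psi|^2 .
\]
Let $\phi,\chi$ be smooth, with $\chi$ and its derivatives bounded. Let $\beta\in\R$ and $w:=\psi+\beta\log t$. We differentiate $\int W\phi(F)\chi(w)$ in $t$ and integrate by parts the terms containing $\Delta W$ and $\Delta F$. The terms $\phi'\chi\,\nabla\psi\cdot\nabla F$ and $\phi\chi'|\nabla\psi|^2$ cancel, and we obtain
\begin{equation}\label{e-flow}
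\frac d{dt}\int W\phi(F)\chi(w)=\int W\Big[-\phi''\chi\,|\nabla F|^2-\phi'\chi'\,\nabla F\cdot\nabla\psi+\phi\chi'\Big(\Delta\psi+\frac\beta t\Big)\Big].
\end{equation}
The choice $\chi\equiv1$, $\phi(s)=s^2$, together with the boundedness of $F$, yields
\begin{equation}\label{e-diss}
\int_0^\infty\!\!\int W\big(|\nabla\gamma|^2+|\nabla\Theta|^2\big)\,dx\,dt\le C .
\end{equation}

\smallskip
\textbf{Step 3.} \emph{Where $\gamma\ge\delta$, two directions are gained.}

Let $\theta_1\ge\dots\ge\theta_N$ be the eigenvalues of $\Theta$ at a point where $\gamma\ge\delta$. Since $0\le Q\le\Id$, we have $\gamma\le\sum_i\theta_i^+-\sigma$.
\begin{itemize}
\item If $\sigma\ge0$, then $\theta_1^+\le\sigma$. Hence $\delta\le(N-1)\theta_2^+$ and $\theta_1\ge\theta_2\ge\delta/N$.
\item If $\sigma<0$, then $\delta\le-\sigma$, and every $\theta_i\le\sigma\le-\delta$.
\end{itemize}
In both cases, two eigenvalues have modulus at least $\delta/N$. Put
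\[
\Pi:=\Theta^2(\Theta^2+\eta^2\Id)^{-1},
\]
where $\eta=\eta(\delta,\varkappa,N)>0$ is so small that $\tr\Pi\ge2-\varkappa$ on $\{\gamma\ge\delta\}$. At every point,
\begin{equation}\label{e-Pi}
0\le\Pi\le\Id,\qquad|\nabla\Pi|\le C|\nabla\Theta|,\qquad|\Pi\nabla\psi|\le C|\Theta\nabla\psi| .
\end{equation}
Choose $\beta:=\frac{N-2+\varkappa}2$. On $\{\gamma\ge\delta\}$, \eqref{e-harnack} gives $(\Id-\Pi):D^2\psi\ge-\beta/t$, that is,
\begin{equation}\label{e-gain}
\Delta\psi+\frac\beta t\ge\Pi:D^2\psi .
\end{equation}

\smallskip
\textbf{Step 4.} \emph{An almost monotone quantity.}

Let $\phi$ be smooth and convex, with $\phi=0$ on $(-\infty,\delta]$ and $s-2\delta\le\phi(s)\le s^+$. Let $\chi_0$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set
\[
\Lambda:=\frac\varkappa2\log\frac1\eps,\qquad\chi(w):=\chi_0(w/\Lambda),\qquad\Psi(t):=\int W\phi(\gamma)\chi(w).
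\]
For large $n$ we have $|\chi'|+|\chi''|\le C/\Lambda$. We apply \eqref{e-flow} with $F=\gamma$. The first term on the right is nonpositive. In the third one, $\phi\chi'$ is nonpositive and vanishes outside $\{\gamma\ge\delta\}$. By \eqref{e-gain}, this term is at most
\[
\int W\phi\chi'\,\Pi:D^2\psi=-\int W\Big[\phi(\chi'+\chi'')\,\Pi\nabla\psi+\phi'\chi'\,\Pi\nabla\gamma+\phi\chi'\dv\Pi\Big]\cdot\nabla\psi .
\]
Using \eqref{e-Pi} and \eqref{e-kernel}, we arrive at
\[
\Psi'(t)\le\frac C\Lambda\int W|\nabla\psi|\big(1+|\nabla\gamma|+|\nabla\Theta|\big).
\]
We integrate over $[\eps^2,1]$. The Cauchy--Schwarz inequality, \eqref{e-harnack} and \eqref{e-diss} give
\begin{equation}\label{e-mono}
\Psi(1)-\Psi(\eps^2)\le\frac C\Lambda\Big(\int_{\eps^2}^1\frac{dt}t\Big)^{1/2}\le\frac C{\sqrt{\log(1/\eps)}} .
\end{equation}

\smallskip
\textbf{Step 5.} \emph{Conclusion.}

At $t=1$ we have $w=\psi\le\log(2C_0)\le\Lambda$ for large $n$. Thus $\chi(w)\equiv1$, and
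\begin{equation}\label{e-top}
\Psi(1)\ge\int W(\gamma-2\delta)\ge\int(T:Q-\ell)-4C_0\delta .
\end{equation}
At $t=\eps^2$, the factor $\chi(w)$ vanishes outside $Z:=\{W\le\eps^{2-N-2\varkappa}\}$. Hence
\[
\Psi(\eps^2)\le\sqrt N\int_Z\mc G_{\eps^2}*\rho .
\]
Let $E$ be the set in (T3). Choose $L\ge1$ with $C_0\int_{|x|>L}\mc G_1\le\delta$, and let $E'$ be the $L\eps$-neighbourhood of $E$. Then $|E'|\le C\eps^{N-\alpha}$. Since $\mc G_{\eps^2}*\rho\le W$, we get
\[
\int_{Z\cap E'}\mc G_{\eps^2}*\rho\le C\eps^{2-\alpha-2\varkappa}=C\eps^{2\varkappa},\qquad
\int_{\R^N\setminus E'}\mc G_{\eps^2}*\rho\le\int_{\R^N\setminus E}\rho+\delta .
\]
So $\limsup_n\Psi(\eps^2)\le2\sqrt N\delta$. Together with \eqref{e-mono} and \eqref{e-top}, this shows that
\[
\limsup_n\int(T_n:Q-\ell_n)\le(4C_0+2\sqrt N)\,\delta .
\]
As $\delta$ is arbitrary, the proof is complete.
\QED

\section{The high-frequency problem}\label{s-high}

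In this section we assume (g0)--(g1). We consider nontrivial solutions $(\mu_n,u_n)$ of \eqref{e-eq} and write
\[
m_n:=|u_n|_2^2,\qquad\mc E_n:=|\nabla u_n|_2^2+\mu_nm_n,\qquad\eps_n:=\mu_n^{-1/2}.
\]
If $\mu_n\to\infty$, then $m_n=o(\mc E_n)$, and \eqref{e-growth}--\eqref{e-nehari} give
\begin{equation}\label{e-asy}
\begin{gathered}
|u_n|_p^p=(1+o(1))\mc E_n,\qquad\int G(u_n)=\Big(\frac1p+o(1)\Big)\mc E_n,\\
J_{\mu_n}(u_n)=\Big(\frac12-\frac1p+o(1)\Big)\mc E_n .
\end{gathered}
\end{equation}

\subsection{The asymptotic Pohožaev constraint}

\begin{Proposition}\label{p-poh}
Suppose that $\mu_n\to\infty$, $m_n\le M$ and $\mc E_n\le C\mu_nm_n$. Then
\[
\limsup_n\frac{P_D(\mu_n,u_n)}{\mc E_n}\le0
\]
in each of the following cases:
\begin{enumerate}[(a)]
\item $D=N-1$;
\item $D=N$, provided that $\alpha<1$, or that $\alpha=1$ and $m_n\to0$;
\item $D=N-1+\vartheta$, for some $\vartheta>0$ depending only on $\Omega$, provided that (E) holds.
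\end{enumerate}
\end{Proposition}

\claim Proof.
Recall \eqref{e-stress} and set
\[
T_n:=\frac{T[u_n]}{\mc E_n},\qquad\ell_n:=\frac{\ell[u_n]}{\mc E_n},\qquad\rho_n:=C'\,\frac{|\nabla u_n|^2+\mu_nu_n^2+|u_n|^p}{\mc E_n}.
\]
For a large constant $C'$, (T1) follows from \eqref{e-growth}, \eqref{e-trace} and \eqref{e-asy}. Property (T2) follows from Lemma \ref{l-rellich} (ii).

\smallskip
\textbf{Step 1.} \emph{Verification of (T3).}

We drop the index $n$ and tile $\R^N$ by closed cubes $q$ of side $\eps$. Put $\mc E(q):=\int_q(|\nabla u|^2+\mu u^2)$. Since $N-\frac{p(N-2)}2=\frac{p-2}2(2-\alpha)$, the rescaled Sobolev inequality reads
\[
\int_q|u|^p\le C\big(\eps^{2-\alpha}\mc E(q)\big)^{\frac{p-2}2}\,\mc E(q).
\]
Given $\eta>0$, let $H$ be the union of the cubes with $\eps^{2-\alpha}\mc E(q)>\eta$. There are at most $\eps^{2-\alpha}\mc E/\eta\le C\eta^{-1}m\,\eps^{-\alpha}$ of them. Summing over the other cubes gives
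\begin{equation}\label{e-light}
\int_{\R^N\setminus H}|u|^p\le C\eta^{\frac{p-2}2}\mc E .
\end{equation}
For $L\ge1$ let $\varphi:=\min\{1,\operatorname{dist}(\cdot,H)/(L\eps)\}$, with $\varphi\equiv1$ if $H$ is empty. Testing \eqref{e-eq} with $\varphi u$, we obtain
\begin{equation}\label{e-cut}
\int\varphi\big(|\nabla u|^2+\mu u^2\big)\le\int\varphi\,g(u)u+\frac{\sqrt\mu}L\int|u||\nabla u|\le C\eta^{\frac{p-2}2}\mc E+Cm+\frac{\mc E}{2L}.
\end{equation}
Let $E$ be the union of the cubes that meet $\{\varphi<1\}$. Their number is at most $(2L+3)^N$ times the number of cubes in $H$. We choose $\eta$ small and $L$ large, depending on $\delta$. Then \eqref{e-light}, \eqref{e-cut} and $m=o(\mc E)$ give (T3).

\smallskip
\textbf{Step 2.} \emph{The three cases.}

By \eqref{e-trace},
\[
P_D(\mu_n,u_n)/\mc E_n=\int\tr T_n-(N-D)\int\ell_n .
\]
Case (a) is Proposition \ref{p-rank} with $Q=\Id$, and case (b) is Lemma \ref{l-short}.

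In case (c), let $B$ be the symmetric part of $DY$. After multiplying $Y$ by a positive constant, we have $\vartheta\Id\le B\le\Id$ on $\overline\Omega$ for some $\vartheta\in(0,1)$. Then $Q:=(\Id-B)/(1-\vartheta)$ lies between $0$ and $\Id$. Lemma \ref{l-rellich} (i) and Proposition \ref{p-rank} yield
\[
\int\tr T_n=\int T_n:DY+(1-\vartheta)\int T_n:Q\le(1-\vartheta)\int\ell_n+o(1),
\]
as required.
\QED

\subsection{The energy estimate}

\claim Proof of Theorem \ref{t-high}.
Let $m_*$ be the supremum of the $M\ge0$ for which \eqref{e-high} holds with some $R,c>0$. We must show that $m_*>0$, and that $m_*=\infty$ if $\alpha\ne1$ or if (E) holds. Suppose not. Then there are nontrivial solutions with
\[
\mu_n\to\infty,\qquad\sup_nm_n<\infty,\qquad K(u_n)\le\frac1n\mc E_n ,
\]
and in addition $\alpha\ne1$, or (E) holds, or $m_n\to0$.

By \eqref{e-asy}, the energy bound gives $|\nabla u_n|_2^2\le(\frac2p+o(1))\mc E_n$. Hence $\mu_nm_n\ge(1-\frac2p-o(1))\mc E_n$, and Proposition \ref{p-poh} applies. We use (a) if $\alpha>1$ and (b) if $\alpha<1$. If $\alpha=1$, we use (c) when (E) holds and (b) otherwise. In every case
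\[
D>N-\alpha=\frac4{p-2}.
\]
By \eqref{e-asy} again, $2\int G(u_n)=\frac4{p-2}J_{\mu_n}(u_n)+o(\mc E_n)$. Therefore
\[
2K(u_n)=\Big(D-\frac4{p-2}\Big)J_{\mu_n}(u_n)-P_D(\mu_n,u_n)+o(\mc E_n),
\]
and so
\[
\liminf_n\frac{2K(u_n)}{\mc E_n}\ge\Big(D-\frac4{p-2}\Big)\Big(\frac12-\frac1p\Big)>0 .
\]
This contradicts $K(u_n)\le\mc E_n/n$.
\QED

\section{Least energy solutions}\label{s-least}

\subsection{Compactness}

\claim Proof of Theorem \ref{t-exist}.
Let $m<m_*$, and let $(\mu,u)\in\mc Z^m_j$ satisfy $K(u)\le L$. Theorem \ref{t-high} with $M=m$ gives $\mu\le\max\{R,L/(cm)\}$.

Fix $\theta\in(2,p)$. By \eqref{e-growth}, $g(t)t-\theta G(t)\ge-Ct^2$. Combining this with \eqref{e-nehari}, we get
\[
\Big(\frac\theta2-1\Big)|\nabla u|_2^2=\mu m+\theta K(u)-\int\big(g(u)u-\theta G(u)\big)\le\mu m+\theta L+Cm .
\]
This bounds $\mu$ from below and $|\nabla u|_2$ from above. Compactness now follows from Lemma \ref{l-comp}, the limits being nontrivial because they have mass $m$. Since $K$ is continuous, $\kappa_j^m$ is attained if $\mc Z_j^m\ne\emptyset$.
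\QED

\subsection{Direct minimization in the product space}

\claim Proof of Theorem \ref{t-leg}.
Fix $M\in(0,m_*)$ and take $R,c$ from Theorem \ref{t-high}. Enlarge $R$ so that $cR>\lambda_2/2$. Choose $\overline m\le M$ with $(R+\lambda_2)\overline m/2<C_2$, where $C_2$ is valid in \eqref{e-abounds} for both values of $j$. For $0<m<\overline m$ define
\[
d_j^m:=\inf\big\{I^m(\mu,u)\mid\mu\le R,\ u\in\mc N^j_\mu\big\}.
\]

\smallskip
\textbf{Step 1.} \emph{Localization of the frequency.}

Since $\frac p{p-2}>1$, the upper bound in \eqref{e-abounds}, taken at $\mu$ slightly above $-\lambda_j$, gives
\[
d_j^m<\frac{\lambda_j}2m .
\]
Now let $u\in\mc N^j_\mu$. If $\mu\le-\lambda_j$, then $I^m(\mu,u)>-\frac\mu2m\ge\frac{\lambda_j}2m$. If $0\le\mu\le R$, then $I^m(\mu,u)\ge C_2-\frac R2m>\frac{\lambda_j}2m$. Consequently
\begin{equation}\label{e-d}
d_j^m=\inf_{-\lambda_j<\mu<0}\Big(a_j(\mu)-\frac\mu2m\Big),
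\end{equation}
and any minimizer for $d_j^m$ has its frequency in $(-\lambda_j,0)$.

\smallskip
\textbf{Step 2.} \emph{The infimum is attained.}

Let $\mu_n\to\mu_0$ be a minimizing sequence in \eqref{e-d}. Since $a_j\ge0$, we have $-\frac{\mu_0}2m\le d_j^m<\frac{\lambda_j}2m$, so $\mu_0>-\lambda_j$. By Proposition \ref{p-known}, there are solutions $u_n\in\mc N^j_{\mu_n}$ with $J_{\mu_n}(u_n)=a_j(\mu_n)$. They are bounded in $L^p$, and hence in $H^1_0(\Omega)$ by \eqref{e-nehari}.

By Lemma \ref{l-comp}, a subsequence converges strongly to a solution $u_0$. The lower bound in \eqref{e-abounds} gives $u_0\ne0$, so $u_0$ changes sign if $j=2$. Thus $u_0\in\mc N^j_{\mu_0}$ and $I^m(\mu_0,u_0)=d_j^m$.

\smallskip
\textbf{Step 3.} \emph{Minimizers are normalized solutions.}

Let $(\mu,u)$ attain $d_j^m$. By Step 1, $\mu\in(-\lambda_j,0)$. Clearly $J_\mu(u)=a_j(\mu)$, so $u$ solves \eqref{e-eq}. With $u_\tau$ as in Lemma \ref{l-env}, the function $\tau\mapsto I^m(\tau,u_\tau)$ has a local minimum at $\mu$. Its derivative there is $\frac12(|u|_2^2-m)$. Hence $(\mu,u)\in\mc Z^m_j$ and $K(u)=d_j^m$.

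\smallskip
\textbf{Step 4.} \emph{Comparison with all solutions.}

Let $(\mu,u)\in\mc Z_j^m$, so that $u\in\mc N^j_\mu$. If $\mu>R$, Theorem \ref{t-high} gives
\[
K(u)\ge c\mu m>\frac{\lambda_2}2m>d_j^m .
\]
If $\mu\le R$, then $K(u)=I^m(\mu,u)\ge d_j^m$, with equality exactly when $(\mu,u)$ attains $d^m_j$. So $\kappa_j^m=d_j^m$, and the two problems have the same minimizers. In view of \eqref{e-d}, this proves the theorem.
\QED

\section{Further results: sharpness}\label{s-further}

\claim Proof of Proposition \ref{p-sharp}.
(i) Take $\Omega=\Omega_1$. Since $\alpha=1$, we have $\beta_1=1$, and the claim follows from Lemma \ref{l-sym}.

(ii) The condition $p<6$ means $\alpha<N-1$, that is, $\beta_{N-1}>1$. Lemma \ref{l-sym} then provides a solution $(\tau,v)$ in the annulus $\Omega_{N-1}$ with $K(v)<0$. For $r>0$, the function $r^{-2/(p-2)}v(\cdot/r)$ solves the equation in $r\Omega_{N-1}$ with frequency $\tau/r^2$. Its mass is $r^\alpha|v|_2^2$ and its energy is $r^{\alpha-2}K(v)$.

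Given $m>0$ and an integer $n\ge1$, choose $r$ with $nr^\alpha|v|_2^2=m$. On the union of $n$ disjoint translates of $r\Omega_{N-1}$, the sum of the corresponding copies is a solution of mass $m$ and energy
\[
r^{-2}\,m\,K(v)/|v|_2^2 .
\]
This tends to $-\infty$ as $n\to\infty$. The translates fit into a cube of side $Crn^{1/N}$, which tends to $0$ because $\alpha<N$.

We now enumerate the pairs $(m,i)$, with $m>0$ rational and $i\ge1$ an integer. For each pair we choose $n$ so large that the energy is below $-i$, and so that the sides of all the cubes are summable. We place these cubes disjointly in a bounded region, and let $\Omega$ be the union of all the annuli. Extended by zero to the other components, the solutions above show that $\kappa_1^m=-\infty$ for every rational $m>0$.
\QED

\begin{thebibliography}{99}\small

\bibitem{AS} L. Ambrosio, H. M. Soner, A measure theoretic approach to higher codimension mean curvature flows, \emph{Ann. Scuola Norm. Sup. Pisa} 25 (1997).

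\bibitem{ADHR} A. Arroyo-Rabasa, G. De Philippis, J. Hirsch, F. Rindler, Dimensional estimates and rectifiability for measures satisfying linear PDE constraints, \emph{Geom. Funct. Anal.} 29 (2019).

\bibitem{ASW} R. Ayoush, D. Stolyarov, M. Wojciechowski, Sobolev martingales, \emph{Rev. Mat. Iberoam.} 37 (2021).

\bibitem{BIR} J.-F. Babadjian, F. Iurlano, F. Rindler, Shape optimization of light structures and the vanishing mass conjecture, \emph{Duke Math. J.} 172 (2023).

\bibitem{CJS} X. Chang, L. Jeanjean, N. Soave, Normalized solutions of $L^2$-supercritical NLS equations on compact metric graphs, \emph{Ann. Inst. H. Poincaré C} 41 (2024).

\bibitem{CLY} X. Chang, M. Liu, D. Yan, Positive normalized solutions of Schrödinger equations with Sobolev critical growth in bounded domains, arXiv:2505.07578.

\bibitem{CGT} S. Cingolani, M. Gallo, K. Tanaka, A Lagrangian approach for prescribed mass solutions of cubic-quintic Schrödinger equations and $L^2$-supercritical problems, arXiv:2602.19751.

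\bibitem{DDGS} C. De Coster, S. Dovetta, D. Galant, E. Serra, An action approach to nodal and least energy normalized solutions for nonlinear Schrödinger equations, \emph{Ann. Inst. H. Poincaré C}; numbering as in arXiv:2411.10317.

\bibitem{DR} G. De Philippis, F. Rindler, On the structure of $\mc A$-free measures and applications, \emph{Ann. of Math.} 184 (2016).

\bibitem{DST} S. Dovetta, E. Serra, P. Tilli, Action versus energy ground states in nonlinear Schrödinger equations, \emph{Math. Ann.} 385 (2023).

\bibitem{GW} D. Galant, T. Weth, Normalized solutions of Nehari--Pankov type to mass-supercritical indefinite variational problems, arXiv:2601.10941.

\bibitem{GS} M. Gallo, J. Schino, A Pohožaev minimization for normalized solutions: fractional sublinear equations of logarithmic type, arXiv preprint (2025).

\bibitem{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

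\bibitem{HT} J. Hirata, K. Tanaka, Nonlinear scalar field equations with $L^2$ constraint: mountain pass and symmetric mountain pass approaches, \emph{Adv. Nonlinear Stud.} 19 (2019).

\bibitem{JL} L. Jeanjean, S.-S. Lu, On global minimizers for a mass constrained problem, \emph{Calc. Var. Partial Differential Equations} 61 (2022).

\bibitem{NTV} B. Noris, H. Tavares, G. Verzini, Existence and orbital stability of the ground states with prescribed mass for the $L^2$-critical and supercritical NLS on bounded domains, \emph{Anal. PDE} 7 (2014).

\bibitem{PV} D. Pierotti, G. Verzini, Normalized bound states for the nonlinear Schrödinger equation in bounded domains, \emph{Calc. Var. Partial Differential Equations} 56 (2017).

\bibitem{PVY} D. Pierotti, G. Verzini, J. Yu, Normalized solutions for Sobolev critical Schrödinger equations on bounded domains, arXiv:2404.04594.

\bibitem{So} N. Soave, Normalized solutions to the NLS equation in the ball for any prescribed mass, arXiv:2609.15141.

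\bibitem{SZ} L. Song, W. Zou, Sign-changing prescribed mass solutions with large energy for $L^2$-supercritical NLS on bounded domains and compact metric graphs, arXiv:2603.16730.

\bibitem{St} D. Stolyarov, Hardy--Littlewood--Sobolev inequality for $p=1$, \emph{Sb. Math.} 213 (2022).

\end{thebibliography}
\end{document}
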